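\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title{A Parity Formula for Transverse Coassociative 4-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galt attached a sign to each circle in a transverse intersection of spin coassociative $4$-folds, as an obstruction to separating them. We express this sign through the parities of three frames and deduce the obstruction directly, without connected sums or blow-downs. The same formula obstructs separation by arbitrary homotopies. Galt's definition of removability also allows a circle to shrink to a point of tangency without disappearing. We show by an example in flat space that his theorem, as literally stated, fails in that case.
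\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coassociative $4$-folds form one of the calibrated geometries that Harvey and Lawson \cite{HL} associated with the group $G_2$. Two of them that are transverse in a $7$-manifold meet along a curve, so intersection numbers cannot decide whether they may be pulled apart. Galt \cite{G} introduced a sign $\mu$ for this purpose, guided by the parity of zero circles in near-symplectic geometry \cite{P} and by examples of Lotay and Kapouleas. His main theorem says that $\mu$ is a deformation invariant, and that it equals $-1$ on any circle that can be removed along discs.

The argument in \cite{G}, the only one we know of, forms the connected sum of the two coassociatives along the circle, identifies it by a handle attachment, and then blows down a $2$-sphere. In this paper we replace these steps with one formula, Lemma~\ref{formula}. It writes $\mu$ in terms of three elements of $\Z_2$, one from each coassociative and one from the ambient manifold. The tangent vector of a small circle turns once in each of the three spaces, and the obstruction comes down to $1+1+1=1$.

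\subsection{Main results}
Let $X_\pm$ be coassociative submanifolds of a $7$-manifold $Y$ with a $G_2$-structure $\varphi$. Assume that they carry spin structures and meet transversely in a compact set $Z$. Let $\mu:\pi_0(Z)\to\{\pm1\}$ be Galt's invariant.

Roughly, a circle is \emph{locally removable} if a coassociative deformation shrinks it along discs to a single intersection point. This is Galt's notion. We call it \emph{separable} if some homotopy of $X_\pm$, coassociative or not, makes it disappear without escaping to infinity. Precise definitions are in Section~\ref{obstruction}.

\begin{thm}\label{main}
The map $\mu$ has the following properties.
\begin{enumerate}
\item It is unchanged by coassociative deformations through transverse pairs, and by diffeomorphisms of $Y$ that preserve $\varphi$.
\item A component $\Gamma$ of $Z$ has $\mu(\Gamma)=-1$ in each of these cases:
\begin{enumerate}
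\item[(a)] $\Gamma$ is locally removable, and the tangent spaces of the two coassociatives at the final intersection point are distinct;
\item[(b)] $\Gamma$ is separable.
\end{enumerate}
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{G} consists of (1) together with (2a) \emph{without} the condition on tangent spaces. We do not prove that statement verbatim, because it is false for the invariant defined there. (As a bare existence statement it is satisfied by the constant $-1$. Its content concerns the particular map $\mu$.)

\begin{thm}\label{counter}
In a half-space of $\R^7$ with the flat $G_2$-structure, there are properly embedded coassociatives $X_\pm\cong\R^4$ whose intersection is a single transverse, locally removable circle $\Gamma$ with $\mu(\Gamma)=+1$.
\end{thm}

So Theorem~\ref{main} recovers Galt's conclusion for every locally removable circle, except one that shrinks to a point of tangency \emph{and} cannot be removed by any homotopy. Theorem~\ref{counter} shows that the conclusion can fail there. For circles that do disappear, part (2b) is stronger than the original statement. It needs no discs, and it needs neither coassociativity nor transversality during the deformation.

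The invariant and the argument for part (1) are Galt's. The counting argument for (2b) is Pontryagin's method for framed circles \cite{Po}. It was extended to spin manifolds by Konstantis \cite{K}, and bordism obstructions to disjunction were developed by Hatcher and Quinn \cite{HQ}. What we add is the formula connecting $\mu$ with these ideas, the direct proof of (2a), and the counterexample. The counterexample was suggested by the curl eigenfields of Peralta-Salas and Slobodeanu \cite{PS}. No result of \cite{G} is used in our proofs.

\section{The Invariant}

Section~\ref{background} collects the linear algebra we need. Section~\ref{spin} recalls the definition of $\mu$ and establishes the formula. We compute two examples in Section~\ref{examples} and finish the proofs of both theorems in Section~\ref{obstruction}. The proof of Theorem~\ref{main} does not depend on the examples. Section~\ref{nearsymp} compares the results with near-symplectic geometry.

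\subsection{$G_2$-structures and coassociative planes}\label{background}
The cross product on $\R^7=\operatorname{Im}\mathbb{O}$ defines a $3$-form $\varphi_0(a,b,c)=\langle a\times b,c\rangle$ with stabilizer $G_2$. We use two standard facts \cite{HL,SW}. First,
\begin{equation}\label{cross}
\langle a\times b,a\times c\rangle=|a|^2\langle b,c\rangle-\langle a,b\rangle\langle a,c\rangle .
\end{equation}
Second, $G_2$ is connected and simply connected, and it acts transitively on orthonormal triples $(a,b,c)$ with $\varphi_0(a,b,c)=0$.

A $G_2$-structure on $Y$ is a $3$-form $\varphi$ that is pointwise equivalent to $\varphi_0$. It need not be closed or co-closed. It determines a metric and a cross product. It also determines a spin structure, since $G_2\subset \mathrm{SO}(7)$ lifts to $\mathrm{Spin}(7)$. A $4$-plane, or an oriented $4$-dimensional submanifold, is \emph{coassociative} if $\varphi$ restricts to zero on it.

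\begin{lem}\label{linear}
Let $(u,w)=(u,w_1,w_2,w_3)$ be an orthonormal basis of a coassociative plane $T$.
\begin{enumerate}
\item[(i)] The vectors $u\times w_i$ form an orthonormal basis of $T^\perp$.
\item[(ii)] $T$ is determined by any of its $3$-dimensional subspaces.
\item[(iii)] The coefficients of $\varphi$ in the basis $(u,w,u\times w)$ stay constant when $T$ and $(u,w)$ vary continuously.
\end{enumerate}
\end{lem}

\begin{proof}
Cross products of vectors in $T$ are orthogonal to $T$, so \eqref{cross} gives (i). For the same reason $u\times w_1$, $u\times w_2$, $w_1\times w_2$ is a basis of $T^\perp$, which gives (ii). For (iii), use $G_2$ to put $(u,w_1,w_2)$ in a standard position. By (ii), only two possibilities remain for $w_3$.
\end{proof}

\subsection{Spin structures and the parity formula}\label{spin}
Let $\xi$ be a frame of a spin vector bundle of rank $n\geq2$ over a circle. Orthonormalize it, and change the sign of one vector if necessary to make it oriented. Its \emph{parity} $[\xi]\in\Z_2$ is $0$ if it then lifts to a closed loop in the spin bundle, and $1$ otherwise. We use the following elementary rules.

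\begin{enumerate}
\item[(P1)] Parity is homotopy invariant and additive under direct sums. Multiplying $\xi$ by a loop in $\mathrm{GL}_n(\R)$ adds the mod $2$ class of that loop. This class is $0$ for a constant loop and $1$ for a full turn in a $2$-plane. For a frame of a tangent bundle along a loop in a coordinate ball, $[\xi]$ is the class of the matrix of $\xi$.
\item[(P2)] Any $n-1$ of the vectors determine the parity, since two choices of the last vector are, up to sign, linearly homotopic. We therefore allow one vector to be omitted from the bracket.
\end{enumerate}

Let $\Gamma$ be a component of $Z$ with unit tangent field $u$, and let $N_\pm=u^\perp\cap TX_\pm|_\Gamma$. Define $h:N_+\to N_-$ by
\[
\langle hv,w\rangle=\varphi(u,v,w).
\]
If $hv=0$, then $v$ is orthogonal to $u\times N_-$. By Lemma~\ref{linear}(i) it is then tangent to $X_-$, so $v=0$ by transversality. Thus $h$ is an isomorphism.

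The spin structure of $X_\pm$ selects the framing $v$ of $N_\pm$ with $[u,v]=0$. Galt \cite[Definition 2.4]{G} sets $\mu(\Gamma)=+1$ when $h$ matches these two framings, and $\mu(\Gamma)=-1$ otherwise. By (P1), this is the following definition.

\begin{dfn}\label{mu}
For any frame $v=(v_1,v_2,v_3)$ of $N_+$, set $\mu(\Gamma)=(-1)^{[u,v]+[u,hv]}$, where the two parities are taken in $TX_+$ and $TX_-$.
\end{dfn}

Changing the sign of $u$ or of $h$ does not affect the result.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Along a smooth family of transverse intersection circles, $u$ and $v$ can be chosen continuously, and $h$ varies continuously even if $\varphi$ varies too. So both parities are constant. A diffeomorphism preserving $\varphi$ carries all the data in Definition~\ref{mu}, including the spin structures, to the corresponding data for the image.
\end{proof}

The next lemma removes $h$ from the definition.

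\begin{lem}\label{formula}
Let $(u,v)$ and $(u,w)$ be any frames of $TX_+|_\Gamma$ and $TX_-|_\Gamma$ with $u$ tangent to $\Gamma$. Then
\begin{equation}\label{three}
\mu(\Gamma)=(-1)^{[u,v]+[u,w]+[u,v,w]},
\end{equation}
where the parities are taken in $TX_+$, $TX_-$ and $TY$ respectively.
\end{lem}

\begin{proof}
Rescaling $u$, or adding multiples of $u$ to the other vectors, changes no parity. Multiplying $v$ or $w$ by a loop of matrices changes two of the three parities by the same amount. We may therefore take $u$ of unit length, $w$ an orthonormal frame of $N_-$, and $v=h^{-1}w$. It remains to show that $[u,v,w]=0$.

We have $\langle v_i,u\times w_j\rangle=-\varphi(u,v_i,w_j)=-\delta_{ij}$. By Lemma~\ref{linear}(i), $v_i+u\times w_i$ is tangent to $X_-$, so $(u,v,w)$ is linearly homotopic to $(u,-u\times w,w)$. By Lemma~\ref{linear}(iii), the latter is a loop of $G_2$-frames, up to a constant matrix. Such a loop lifts to the spin bundle by the definition of the spin structure on $Y$.
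\end{proof}

\subsection{A Harvey--Lawson coassociative and two planes}\label{examples}
Write points of $\operatorname{Im}\mathbb{O}=\operatorname{Im}\HH\oplus\HH e$ as $(x,y)$, with $x=x_1i+x_2j+x_3k$. Harvey and Lawson proved that the rotations $R_\theta(x,y)=(x,e^{i\theta}y)$ lie in $G_2$, and that
\begin{equation}\label{HLset}
\{(s\,qi\bar q,\ r\bar q)\;:\; q\in \mathrm{Sp}(1),\ \ r,s>0,\ \ s(4s^2-5r^2)^2=16\}
\end{equation}
is coassociative \cite[Theorems IV.1.8 and IV.3.2]{HL}.

On the branch where $4s^2>5r^2$ we have $s=\sigma(r^2)$, where $\sigma$ is the inverse of $s\mapsto\frac45(s^2-s^{-1/2})$. The function $\sigma$ is smooth, with $\sigma(0)=1$ and $\sigma'>0$. Let $Y=\{x_1>0\}$, and let $X_+$ be the closure in $Y$ of the part of this branch lying in $Y$. Put $\bar q=e^{i\alpha}(1+\zeta j)/\sqrt{1+|\zeta|^2}$ and $z=re^{i\alpha}$. Then $X_+$ is the image of the embedding
\[
\Phi(\zeta,z)=\left(\sigma(|z|^2)\,\frac{(1-|\zeta|^2)i+2i\zeta j}{1+|\zeta|^2},\ \ \frac{z+z\zeta j}{\sqrt{1+|\zeta|^2}}\right),
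\qquad \zeta,z\in\C,\quad |\zeta|<1 .
\]
Thus $X_+\cong\R^4$, and it is coassociative along $z=0$ by continuity. For $a>0$, consider the affine $4$-planes
\[
H_a=\{x=ai\},\qquad P_a=\{x_1=a,\ y\in\C\}.
\]
The first is a translate of the coassociative plane $\HH e$. It gives the example of Lotay and Kapouleas described in \cite[Section 2.3]{G}. The second is a translate of the tangent plane of $X_+$ at $\Phi(0,0)=(i,0)$, so it is coassociative too. Each of $X_+$, $H_a$ and $P_a$ has a unique spin structure.

\begin{prop}\label{planes}
Let $\rho\ge0$ and $a=\sigma(\rho^2)$. Both $H_a$ and $P_a$ meet $X_+$ exactly in
\[
C_\rho=\{(ai,z): z\in\C,\ |z|=\rho\}.
\]
For $\rho>0$ both intersections are transverse, and
\[
\mu(C_\rho)=-1\ \text{ for the pair }(X_+,H_a),\qquad \mu(C_\rho)=+1\ \text{ for the pair }(X_+,P_a).
\]
\end{prop}

\begin{proof}
The plane $H_a$ cuts out $\zeta=0$ and $\sigma(|z|^2)=a$, transversely when $\rho>0$. The plane $P_a$ cuts out
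\begin{equation}\label{equations}
\sigma(|z|^2)\,\frac{1-|\zeta|^2}{1+|\zeta|^2}=a,\qquad z\zeta=0 .
\end{equation}
If $z=0$, the first equation forces $\zeta=0$, because $a\geq1$. So in all cases $\zeta=0$ and $|z|=\rho$. Along this set the differentials of the equations are $\sigma'(\rho^2)\,d|z|^2$ and $z\,d\zeta$, which have total rank $3$ when $\rho>0$.

We compute the signs from Definition~\ref{mu}. The rotations $R_\theta$ preserve $\varphi_0$ and all three submanifolds, and $C_\rho$ is a free orbit. Choose an invariant frame $v$ of $N_+$. Then $hv$ is invariant too. In global coordinates, the matrix of an invariant frame is the matrix of $R_\theta$ times a constant.

On $X_+$, in the coordinates $(\zeta,z)$, the matrix of $R_\theta$ is $\operatorname{diag}(1,e^{i\theta})$. Hence $[u,v]=1$. On $P_a$, in the coordinates $(x_2+ix_3,y)$, it is again $\operatorname{diag}(1,e^{i\theta})$. Hence $[u,hv]=1$ and $\mu=+1$. On $H_a\cong\C\oplus\C j$ it is $\operatorname{diag}(e^{i\theta},e^{i\theta})$. Hence $[u,hv]=0$ and $\mu=-1$.
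\end{proof}

\begin{rem}\label{other}
The other branch of \eqref{HLset} is $\R\times\mathrm{Sp}(1)$, and $R_\theta$ acts on it by left translation of $\bar q$. An invariant frame along an orbit extends to a global frame, so it has parity $0$. The circle in which this branch meets $H_a$ therefore has $\mu=+1$. The value $-1$ is given in \cite[Proposition 2.11]{G}. The difference arises because a frame made of the tangent vector, the radial vector and two constant vectors is there taken to extend over a disc, whereas it has parity $1$.
\end{rem}

\subsection{The obstruction to separation}\label{obstruction}
We return to a general pair $X_\pm\subset Y$. The following is \cite[Definition 2.12]{G}. We write $S_r$ for the circle of radius $r$ in the unit disc $D^2$.

\begin{dfn}\label{removable}
A component $\Gamma$ is \emph{locally removable} if there are smooth isotopies $F_\pm:X_\pm\times[0,1]\to Y$ of the inclusions and embeddings $\iota_\pm:D^2\to X_\pm$ with the following properties. The images $X_\pm(t)$ are coassociative for a smooth family of $G_2$-structures $\varphi_t$. They intersect in
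\[
\Gamma_t=F_+(\iota_+(S_{1-t}),t)=F_-(\iota_-(S_{1-t}),t),
\]
transversely for $t<1$, and $\Gamma_0=\Gamma$.
\end{dfn}

The set $\Gamma_1$ is a single point $p$, the \emph{final intersection point}. The next proof uses only neighborhoods of the two discs, so other intersections of $X_\pm(t)$ would do no harm.

\begin{proof}[Proof of Theorem~\ref{main}(2a)]
Let $T_\pm=T_pX_\pm(1)$, and suppose $T_+\neq T_-$. By part (1), we may compute $\mu$ on $\Gamma_t$ for $t$ close to $1$. This circle lies in coordinate balls about $p$ in $Y$ and about $\iota_\pm(0)$ in $X_\pm$, so all parities are classes of loops of matrices.

Let $u_t(\theta)$ and $r_t(\theta)$ be the images of the vectors $ie^{i\theta}$ and $e^{i\theta}$ under the derivative of $F_+(\iota_+(\cdot),t)$ at the point $(1-t)e^{i\theta}$. They are continuous up to $t=1$, where the pair $(u_1,r_1)$ makes one full turn in a $2$-plane $\Pi\subset T_+$. For $t<1$ the vector $u_t$ is tangent to $\Gamma_t$, and hence to $X_-(t)$. In the limit we get $\Pi\subset T_-$. Lemma~\ref{linear}(ii) now gives $T_+\cap T_-=\Pi$.

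Choose pairs of vectors $q^\pm$ spanning complements of $\Pi$ in $T_\pm$, and extend them to vector fields on $X_\pm$ near $\iota_\pm(0)$. The three tuples
\[
(u_t,r_t,q^+),\qquad (u_t,q^-),\qquad (u_t,r_t,q^+,q^-)
\]
are linearly independent at $t=1$, and hence for $t$ near $1$. Apply Lemma~\ref{formula} with $v=(r_t,q^+)$ and with $w$ any completion of $q^-$. By (P2), the exponent in \eqref{three} is the sum of the parities of these three tuples, and by continuity we may evaluate them at $t=1$. There we complete the second tuple by $r_1$ and the third by a constant vector. Each frame then consists of one full turn in $\Pi$ together with constant vectors, so it has parity $1$. Hence $\mu(\Gamma)=(-1)^3=-1$.
\end{proof}

Definition~\ref{removable} does not ask that the final point can be made to disappear. Theorem~\ref{counter} exploits this.

\begin{proof}[Proof of Theorem~\ref{counter}]
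Take $Y$ and $X_+$ as in Section~\ref{examples}, and put $a(t)=\sigma((1-t)^2)$. Keep $X_+$ fixed, and move $X_-(t)=P_{a(t)}$ by translation in the $x_1$ direction. Let $\iota_+(z)=\Phi(0,z)$ and $\iota_-(z)=(a(0)i,z)$. By Proposition~\ref{planes}, these data satisfy Definition~\ref{removable} with $\Gamma_t=C_{1-t}$, and $\mu(\Gamma_0)=+1$.
\end{proof}

As $a$ decreases past $1$, the intersection with $H_a$ becomes empty. By \eqref{equations}, the intersection with $P_a$ instead reappears as a circle in $\{z=0\}$. For this family, the step of \cite[Lemma 2.13]{G} that fails is the inference that, since the circles shrink, the sphere formed by the two discs can be blown down.

We now treat circles that do disappear.

\begin{dfn}\label{separable}
A union $Z'$ of components of $Z$ is \emph{separable} if there are smooth homotopies $F_\pm:X_\pm\times[0,1]\to Y$ of the inclusions whose coincidence set
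\[
\{(x_+,x_-,t):F_+(x_+,t)=F_-(x_-,t)\}
\]
has a compact, relatively open subset $K$ that meets $\{t=0\}$ in $Z'$ and misses $\{t=1\}$.
\end{dfn}

For example, a locally removable circle is separable whenever its deformation can be continued past the final time with no further intersections near $p$, whatever the tangent spaces at $p$ may be. Compactness of $K$ is needed: the circle of Remark~\ref{other} has $\mu=+1$ and escapes to infinity as $a\to0$. The next proposition contains Theorem~\ref{main}(2b).

\begin{prop}\label{even}
If $Z'$ is separable, then an even number of its components have $\mu=+1$.
\end{prop}

\begin{proof}
Let $W=X_+\times X_-\times[0,1]$ and $G=(F_+,F_-):W\to Y\times Y$. The coincidence set is the preimage of the diagonal $\Delta$. Choose a relatively compact open set $U\supset K$ whose closure avoids $\{t=1\}$ and the rest of $G^{-1}(\Delta)$. The restriction of $G$ to $\{t=0\}$ is transverse to $\Delta$, and $G$ misses $\Delta$ on the frontier of $U$. Perturb $G$, keeping it fixed on these two sets, to be transverse to $\Delta$ on $U$. Then $\Sigma=U\cap G^{-1}(\Delta)$ is a compact surface with boundary $Z'$. Over $\Sigma$ there is an exact sequence
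\[
0\to T\Sigma\to TW\to TY\to0,
\]
in which the surjection is the difference of the two components of $dG$. As $TW$ and $TY$ are spin, $\Sigma$ has an orientation and a spin structure for which $TW\cong T\Sigma\oplus TY$ as spin bundles.

Along a boundary circle $\Gamma$, frame $T\Sigma$ by the tangent field $(u,u,0)$ and an inward field $n$, and let $\epsilon(\Gamma)$ be the parity of this frame. The frame $(u,v,w)$ of $TY$ lifts to $(u,0,0)$, $(v,0,0)$, $(0,-w,0)$. Together these nine vectors frame $TW$. After replacing $n$ by $\partial_t$ using (P2), this frame differs by a constant matrix from the direct sum of $(u,v)$, $(u,w)$ and $\partial_t$. Therefore
\[
\epsilon(\Gamma)+[u,v,w]=[u,v]+[u,w],
\]
and Lemma~\ref{formula} gives $\mu(\Gamma)=(-1)^{\epsilon(\Gamma)}$.

Let $m$ be the number of boundary circles. Extend their tangent field to a vector field on $\Sigma$ with $k$ nondegenerate zeros. By the Poincar\'e--Hopf theorem, $k\equiv\chi(\Sigma)\equiv m\pmod 2$. Outside small discs about the zeros, the vector field determines an oriented frame, whose parity along loops is a homomorphism from first homology to $\Z_2$. This homomorphism equals $1$ on each of the $k$ small circles and vanishes on the total boundary. Hence $\sum_\Gamma\epsilon(\Gamma)\equiv m\pmod2$, so the number of circles with $\epsilon=0$ is even.
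\end{proof}

\subsection{Comparison with near-symplectic geometry}\label{nearsymp}
Both kinds of collapse have linear counterparts. In the Luttinger--Simpson model for the birth of a zero circle \cite[Section 2.1]{P}, the derivative of the $2$-form has rank $2$ at the critical moment. This is the analogue of case (2a), where $T_+\cap T_-$ is a $2$-plane.

In the example of Theorem~\ref{counter}, the equations \eqref{equations} at $a=1$ have no linear part. Their quadratic part is $(\frac12|z|^2-2|\zeta|^2,\ z\zeta)$, which is the Hopf map $\R^4\to\R^3$ after linear changes of coordinates. Closed self-dual $2$-forms on $\R^4$ with quadratic coefficients correspond to curl eigenfields on $S^3$ with eigenvalue $4$. Peralta-Salas and Slobodeanu \cite{PS} found a nowhere vanishing such field with odd Hopf invariant, and this is what led us to the example.

\section{Implications}

For compact coassociatives the whole coincidence set of any homotopy is compact. Proposition~\ref{even} therefore gives a global obstruction, in the spirit of Gompf's count of even zero circles \cite[Theorem 1.8]{P}.

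\begin{cor}
Let $X_\pm$ be compact, transverse, spin coassociatives with an odd number of intersection circles of sign $+1$. Then no smooth maps $X_\pm\to Y$ homotopic to the inclusions have disjoint images.
\end{cor}

The blow-down conjecture of \cite[Section 3]{G} assumes local removability, and the evidence given for it uses $\mu=-1$. In view of Theorem~\ref{counter}, we suggest adding to it one of the two hypotheses of Theorem~\ref{main}(2). Galt's description of the generalized connected sum \cite[Theorem 1.2]{G} does not involve removability and is not affected by our example.

\begin{thebibliography}{99}

\bibitem{G} D. Galt, \emph{An invariant for transverse coassociative 4-folds}, arXiv:2410.10193.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HQ} A. Hatcher and F. Quinn, \emph{Bordism invariants of intersections of submanifolds}, Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

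\bibitem{K} P. Konstantis, \emph{A counting invariant for maps into spheres and for zero loci of sections of vector bundles}, arXiv:1911.03214.

\bibitem{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Contact structures and Beltrami fields on the torus and the sphere}, arXiv:2004.10185.

\bibitem{P} T. Perutz, \emph{Zero-sets of near-symplectic forms}, J. Symplectic Geom. \textbf{4} (2006), 237--257; arXiv:math/0601320.

\bibitem{Po} L. S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser. 2, \textbf{11} (1959), 1--114.

\bibitem{SW} D. A. Salamon and T. Walpuski, \emph{Notes on the octonions}, Proceedings of the G\"okova Geometry-Topology Conference 2016, 1--85.

\end{thebibliography}

\end{document}
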